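\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\ep{\varepsilon}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\LM{\mathcal{LM}}
\def\Re{\operatorname{Re}}

\title[Best constants in Newman's inequality]{The best constants in Newman's inequality for M\"untz polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Borwein and Erd\'elyi that the best constant in Newman's inequality for M\"untz polynomials is $4$. It follows from an inequality for exponential sums on a bounded interval which also contains Markov's inequality, and in which both constants are optimal. Using Hardy--Sobolev norm estimates for rational approximations with variable steps, we show that the constant $4$ is asymptotically exact for a large class of real or complex exponents.
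\end{abstract}

\maketitle

\section{Introduction}

Bounds for the derivative of a polynomial in terms of its size are among the basic tools of approximation theory. Their prototype is A.~A.~Markov's inequality
\begin{equation}\label{markov}
\|f'\|_{[a,b]}\le \frac{2n^2}{b-a}\,\|f\|_{[a,b]}
\end{equation}
for polynomials of degree at most $n$, where $\|\cdot\|_I$ is the supremum norm on $I$. This paper concerns its counterparts for M\"untz polynomials $Q(x)=\sum_{\lambda\in\Lambda}a_\lambda x^\lambda$, where $\Lambda$ is a finite set of exponents. The substitution $x=e^{-t}$ takes $Q$ to an element $f$ of
\[
E_\Lambda:=\operatorname{span}\{e^{-\lambda t}:\lambda\in\Lambda\},
\]
and it takes $xQ'(x)$ to $-f'(t)$. When all exponents have non-negative real part, we set
\[
M(\Lambda):=\sup_{Q\ne0}\frac{\|xQ'(x)\|_{(0,1]}}{\|Q\|_{(0,1]}}
=\sup_{0\ne f\in E_\Lambda}\frac{\|f'\|_{\R_+}}{\|f\|_{\R_+}},
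\qquad \sigma(\Lambda):=\sum_{\lambda\in\Lambda}\Re\lambda .
\]
For real exponents the order of magnitude of such quantities is well understood.

\begin{thm}\label{known}
Let $\Lambda\subset\R$ have $N$ elements.
\begin{enumerate}[\rm(i)]
\item If $\Lambda\subset[0,\infty)$, then
\begin{equation}\label{newman}
\tfrac23\,\sigma(\Lambda)\le M(\Lambda)\le 11\,\sigma(\Lambda).
\end{equation}
\item If $a<b$ and $f\in E_\Lambda$, then
\begin{equation}\label{bes}
\|f'\|_{[a,b]}\le\Big(\frac{128N^2}{b-a}+11\sum_{\lambda\in\Lambda}|\lambda|\Big)\|f\|_{[a,b]}.
\end{equation}
\end{enumerate}
\end{thm}

Part (i) is Newman's inequality \cite{Newman} from 1976. Frappier \cite{Frappier} lowered the constant $11$ to $8.29$, and a proof with the constant $9$ is given in \cite[Section 6.1]{BE}. On the strength of numerical computations, Borwein and Erd\'elyi \cite{BE_Lp} conjectured that the best constant is $4$, the value forced by \eqref{markov}. They also pointed out that an argument in the literature for the lower bound $4+\sqrt{15}$ is incorrect, and they proved an $L^p$-version of the upper bound with the constant $12$. We are not aware of any improvement on Frappier's constant for general $\Lambda$. For the limiting case in which all exponents coincide, see Sklyarov \cite{Sklyarov}. Part (ii) is due to Benko, Erd\'elyi and Szabados \cite{BES}, following results for restricted sets of exponents in \cite{BE_int} and \cite{Erdelyi}.

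Our first purpose is to prove the conjecture. We show in Theorem \ref{main} that if $\Lambda\subset\R$ has $n$ non-zero elements, then
\begin{equation}\label{new}
\|f'\|_{[a,b]}\le\Big(\frac{2n^2}{b-a}+4\sum_{\lambda\in\Lambda}|\lambda|\Big)\|f\|_{[a,b]},\qquad f\in E_\Lambda .
\end{equation}
When the exponents tend to zero this becomes \eqref{markov}. Letting $b\to\infty$ gives
\[
M(\Lambda)\le 4\,\sigma(\Lambda),\qquad \Lambda\subset[0,\infty).
\]
Neither of the constants $2$ and $4$ in \eqref{new} can be lowered, even if the other one is increased. The $L^p$-inequality follows with $4$ in place of $12$, and so does the sharp bound $\|A\|\le 4\operatorname{tr}A\,\sup_{t\ge0}\|e^{-tA}\|$ for matrices with non-negative spectrum and bounded $e^{-tA}$, in any operator norm.

Our second purpose is to show that the constant $4$ is typical as well as extremal. By Theorems \ref{upper} and \ref{lower}, for exponents in the open right half-plane,
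\begin{equation}\label{asymp}
\frac{M(\Lambda)}{\sigma(\Lambda)}\to4\qquad\text{as}\qquad \frac{1}{\sigma(\Lambda)^2}\sum_{\lambda\in\Lambda}|\lambda|^2\to0 .
\end{equation}
For positive exponents the condition means that $\max\Lambda=o(\sigma(\Lambda))$. In that regime both constants in \eqref{newman} may thus be replaced by $4+o(1)$.

The method for the upper bound in \eqref{asymp} is adapted from the work of Batty, Gomilko and Tomilov \cite{BGT} on rational approximation of holomorphic semigroups, where operator norms are controlled by the variation of a function along rays, its $\HH$-norm. In \cite[Section 3.1]{BGT} the variation of a product of many factors is estimated on intervals of monotonicity. There the sum over the factors is dominated by the derivative of a single modulus, which can be integrated exactly. A similar step occurs in our proof of \eqref{new}, with the sum over factors replaced by a sum over a level set of $f$. The main ingredient is a trace inequality for that sum, Proposition \ref{trace}. For \eqref{asymp} we observe that the Blaschke product from Newman's proof becomes, after inversion of the variable, a Crank--Nicolson approximation of the exponential with variable steps. Since the $\HH$-norm is compatible with inversion, an error estimate of the kind developed in \cite[Section 3.2]{BGT} then yields a bound for $M(\Lambda)$.

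\subsection*{Conventions and notation}
We write $\R_+=[0,\infty)$, $\C_+=\{z\in\C:\Re z>0\}$, $D=d/dt$ and $x^+=\max(x,0)$. For a finite set or list $\Lambda$ of real numbers,
\[
\sigma_+(\Lambda):=\sum_{\lambda\in\Lambda}\lambda^+,\qquad \sigma_-(\Lambda):=\sum_{\lambda\in\Lambda}(-\lambda)^+ .
\]
Measures are bounded Borel measures, and $\|\mu\|$ is the total variation. If $\mu$ is carried by $\R_+$ or by a compact subset of $\R$, then $\LL\mu(z):=\int e^{-sz}\,d\mu(s)$. Zeros are counted with multiplicity.

\section{The Hille--Phillips norm and the $\HH$-norm}\label{prelim}

Let $\LM$ be the algebra of Laplace transforms of measures on $\R_+$, with the Hille--Phillips norm $\|\LL\mu\|_{\LM}:=\|\mu\|$. The following standard duality expresses $M(\Lambda)$ through interpolation in $\LM$.

\begin{lemma}\label{dual}
If $\Lambda\subset\C_+$ is finite and non-empty, then
\[
M(\Lambda)=\min\big\{\|h\|_{\LM}: h\in\LM,\ h(\lambda)=\lambda \text{ for all }\lambda\in\Lambda\big\}.
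\]
\end{lemma}

\begin{proof}
If $\LL\mu(\lambda)=\lambda$ on $\Lambda$, then $-f'(t)=\int f(t+s)\,d\mu(s)$ for all $f\in E_\Lambda$, so $M(\Lambda)\le\|\mu\|$. Conversely, the functional $f\mapsto -f'(0)$ on $E_\Lambda\subset C_0(\R_+)$ has norm at most $M(\Lambda)$. By the Hahn--Banach theorem it is given by a measure $\mu$ with $\|\mu\|\le M(\Lambda)$, and then $\LL\mu(\lambda)=\lambda$ on $\Lambda$.
\end{proof}

The Hardy--Sobolev algebra $\HH$, denoted by $\HH_{\pi/2}$ in \cite{BGT_J} and \cite{BGT}, consists of the holomorphic functions $F$ on $\C_+$ such that
\[
\|F\|_{\HH,0}:=\sup_{|\theta|<\pi/2}\int_0^\infty\big(|F'(te^{i\theta})|+|F'(te^{-i\theta})|\big)\,dt<\infty .
\]
We need the following facts from \cite[Theorems 4.6, 4.8 and 4.12]{BGT_J}. Each $F\in\HH$ extends continuously to $\overline{\C}_+\cup\{\infty\}$, and
\[
\|F\|_{\HH,0}=\int_\R|F'(iy)|\,dy .
\]
The space $\HH$, with the norm $|F(\infty)|+\|F\|_{\HH,0}$, is continuously embedded in $\LM$; this is a form of Hardy's inequality. The map $z\mapsto1/z$ permutes the rays in $\C_+$, so it preserves $\|\cdot\|_{\HH,0}$. Hence there is an absolute constant $C_0$ such that
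\begin{equation}\label{invert}
\|F(1/\cdot)\|_{\LM}\le C_0\|F\|_{\HH,0}\qquad\text{if } F\in\HH \text{ and } F(0)=0.
\end{equation}

We also record the effect of inversion on Laplace transforms. For a measure $\mu$ on $\R_+$, let
\[
\Phi_\mu(z):=1-z\,\LL\mu(1/z),\qquad \gamma_\mu(s):=\int_{\R_+}\cos(2\sqrt{st})\,d\mu(t),
\]
for $z\in\C_+$ and $s\ge0$. Then $|\gamma_\mu|\le\|\mu\|$. The Gaussian integral
\[
\int_0^\infty e^{-sz}\cos(2\sqrt{st})\,\frac{ds}{\sqrt{\pi s}}=z^{-1/2}e^{-t/z}
\]
and Fubini's theorem give
\begin{equation}\label{gauss}
z^{-3/2}\Phi_\mu(z)=\int_0^\infty e^{-sz}\big(2s-\gamma_\mu(s)\big)\frac{ds}{\sqrt{\pi s}},\qquad z\in\C_+ .
\end{equation}

\section{Estimates for exponential sums and rational approximations}

\subsection{Estimates at real zeros}\label{zeros}

In this subsection all exponents, functions and measures are real. A measure has \emph{at most $k$ sign changes} if $\R$ can be partitioned into at most $k+1$ intervals, possibly single points, on each of which it is non-negative or non-positive. We start with Laguerre's form of Descartes' rule of signs (cf.\ \cite[Part V]{PS}), and include the usual proof.

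\begin{lemma}\label{descartes}
If $\mu\neq0$ has compact support and at most $k$ sign changes, then $\LL\mu$ has at most $k$ real zeros.
\end{lemma}

\begin{proof}
This is clear if $\mu$ has constant sign, so we use induction on $k$ and assume otherwise. After merging intervals, we may assume that the signs on neighbouring intervals are opposite. Let $s_0$ be the common endpoint of two neighbours. The measure $d\tilde\mu(s)=(s_0-s)\,d\mu(s)$ is non-zero and has at most $k-1$ sign changes. Since $D(e^{s_0t}\LL\mu(t))=e^{s_0t}\LL\tilde\mu(t)$, Rolle's theorem completes the induction.
\end{proof}

In particular, a non-zero exponential sum with $m$ exponents has at most $m-1$ real zeros. If it has $m-1$ of them, then none of its coefficients vanishes.

The next lemma is a variant of the comparison theorem of Pinkus and Smith for Descartes systems, see \cite{Smith} and \cite[Section 3.2]{BE}.

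\begin{lemma}\label{compare}
Let $I_1,J_1,I_2,J_2,\dots,I_m,J_m$ be disjoint bounded intervals, possibly single points, listed from left to right. Let $\alpha$ and $\beta$ be non-zero measures, carried by $\bigcup_j I_j$ and $\bigcup_j J_j$ respectively, which have constant sign on each of these intervals. Assume that $g=\LL\alpha$ and $h=\LL\beta$ have $m-1$ distinct real zeros in common. Then $g/h$ extends to a real-analytic function on $\R$ without zeros, and $|g/h|$ is increasing.
\end{lemma}

\begin{proof}
By Lemma \ref{descartes}, the common zeros are simple and are the only real zeros of $g$ and of $h$. So $\rho=g/h$ is real-analytic and has no zeros. By the same lemma, the restrictions of $\alpha$ to $I_1,\dots,I_m$ are non-zero and alternate in sign, and likewise for $\beta$. We may assume that $\alpha$ is positive on $I_1$ and $\beta$ is positive on $J_1$.

As $t\to+\infty$, the transform of any one of these $2m$ restrictions dominates the transforms of those further to the right. Hence $\rho(t)\to+\infty$, and so $\rho>0$ on $\R$.

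Let $c>0$. The measure $\alpha-c\beta$ has constant sign on each of the $m+1$ sets
\[
I_1,\quad J_1\cup I_2,\quad\dots,\quad J_{m-1}\cup I_m,\quad J_m .
\]
Thus $g-ch=(\rho-c)h$ has at most $m$ real zeros, and $\rho-c$ has at most one. Therefore $\rho$ is injective. Since it tends to $+\infty$, it is increasing.
\end{proof}

Fix points $x_1<\dots<x_m$, where $m\ge1$. Given exponents $\nu=(\nu_1<\dots<\nu_m)$, let $\ell_i^\nu$ be the unique element of $E_\nu$ with $\ell^\nu_i(x_j)=\delta_{ij}$ for all $j$. Write
\[
\ell_i^\nu(t)=u_i^\nu(t)\prod_{j\ne i}(t-x_j),\qquad d_i(\nu):=-\frac{(u_i^\nu)'(x_i)}{u_i^\nu(x_i)} .
\]
Part (ii) of the next lemma is a known monotonicity property of ratios of generalised Vandermonde determinants, see for instance \cite{KT}. Part (iv) is the main point.

\begin{lemma}\label{diag}
The following hold, for each $i=1,\dots,m$.
\begin{enumerate}[\rm(i)]
\item $d_1(\nu)+\dots+d_m(\nu)=\nu_1+\dots+\nu_m$.
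\item If $\nu_j<\nu_j'$ for all $j$, then $d_i(\nu)\le d_i(\nu')$.
\item If $\nu_1>0$, then $d_i(\nu)\ge0$.
\item Let $\nu_0<\nu_1$, and let $f(t)=v(t)\prod_{j=1}^m(t-x_j)$ be a non-zero element of $E_{\{\nu_0,\dots,\nu_m\}}$ which vanishes at $x_1,\dots,x_m$. Then $v$ has no real zeros, and
\[
-\frac{v'(x_i)}{v(x_i)}\le d_i(\nu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $d_i(\nu)=-(\ell^\nu_i)'(x_i)+\sum_{j\ne i}(x_i-x_j)^{-1}$. When we sum over $i$, the last terms cancel in pairs. The numbers $-(\ell_i^\nu)'(x_i)$ are the diagonal entries of the matrix of $-D$ on $E_\nu$ in the basis $(\ell_i^\nu)$, and the trace of this operator is $\nu_1+\dots+\nu_m$.

(ii) By dividing the segment from $\nu$ to $\nu'$ into short pieces, we may assume that $\nu_1<\nu_1'<\nu_2<\dots<\nu_m<\nu_m'$. Lemma \ref{compare}, with $I_j=\{\nu_j\}$ and $J_j=\{\nu_j'\}$, shows that $|\ell_i^\nu/\ell_i^{\nu'}|=|u_i^\nu/u_i^{\nu'}|$ is increasing. Its logarithmic derivative at $x_i$ is $d_i(\nu')-d_i(\nu)$.

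(iii) By (ii), it is enough to consider $\nu=(\ep,2\ep,\dots,m\ep)$ with $\ep>0$. Then $\ell_i^\nu$ is a multiple of $e^{-\ep t}\prod_{j\ne i}(1-e^{-\ep(t-x_j)})$. So $u_i^\nu$ is a multiple of the positive decreasing function
\[
e^{-\ep t}\prod_{j\ne i}\int_0^\ep e^{-s(t-x_j)}\,ds .
\]

(iv) The first assertion follows from Lemma \ref{descartes}. Write $f(t)=\sum_{j=0}^m a_je^{-\nu_j(t-x_i)}$. Since $a_0+\dots+a_m=f(x_i)=0$, summation by parts gives
\[
g(t):=\frac{f(t)}{t-x_i}=\sum_{j=1}^m(a_0+\dots+a_{j-1})\int_{\nu_{j-1}}^{\nu_j}e^{-s(t-x_i)}\,ds .
\]
Apply Lemma \ref{compare} to $g$ and $h=\ell_i^\nu$, with $I_j=(\nu_{j-1},\nu_j)$ and $J_j=\{\nu_j\}$. The common zeros are the points $x_j$, $j\neq i$. It follows that $|g/h|=|v/u_i^\nu|$ is increasing, and it remains to take the logarithmic derivative at $x_i$.
\end{proof}

We can now prove the trace inequality.

\begin{prop}\label{trace}
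Let $\Lambda=\{\lambda_0<\dots<\lambda_n\}$, and let $f\in E_\Lambda$ have exactly $m$ real zeros $x_1<\dots<x_m$, all of them simple, where $m\in\{n-1,n\}$. Write $f(t)=v(t)\prod_{j=1}^m(t-x_j)$. Then
\begin{equation}\label{traceineq}
\sum_{i=1}^m\Big(-\frac{v'(x_i)}{v(x_i)}\Big)^+\le\sigma_+(\Lambda),
\qquad
\sum_{i=1}^m\Big(\frac{v'(x_i)}{v(x_i)}\Big)^+\le\sigma_-(\Lambda).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $m\ge1$. Let $\nu$ consist of the $m$ largest elements of $\Lambda$. We claim that
\begin{equation}\label{claim}
-v'(x_i)/v(x_i)\le d_i(\nu),\qquad i=1,\dots,m.
\end{equation}
For $m=n$ this is Lemma \ref{diag}(iv).

Let $m=n-1$. Choose non-zero functions $f_1\in E_{\Lambda\setminus\{\lambda_n\}}$ and $f_2\in E_{\Lambda\setminus\{\lambda_0\}}$ which vanish at $x_1,\dots,x_m$, and write $f_k=v_k\prod_j(t-x_j)$. The functions $v_1,v_2$ have no real zeros, and we take them to be positive. Each $f_k$ has $n$ non-zero coefficients, so $v_1/v_2$ tends to $\infty$ as $t\to+\infty$ and to $0$ as $t\to-\infty$. The elements of $E_\Lambda$ which vanish at $x_1,\dots,x_m$ form a space of dimension two, and hence $v=c_1v_1+c_2v_2$. Since $v$ has no real zeros and $v_1/v_2$ takes every positive value, we have $c_1c_2\ge0$. Therefore $-v'/v$ is, at each point, a convex combination of $-v_1'/v_1$ and $-v_2'/v_2$. By Lemma \ref{diag}(iv) and (ii),
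\[
-\frac{v_1'(x_i)}{v_1(x_i)}\le d_i(\lambda_1,\dots,\lambda_{n-1})\le d_i(\nu),
\qquad -\frac{v_2'(x_i)}{v_2(x_i)}\le d_i(\nu).
\]
This proves \eqref{claim}.

For $\ep>0$, let $\nu_j'=\nu_j^++j\ep$. By Lemma \ref{diag}(ii) and (iii), $d_i(\nu)^+\le d_i(\nu')$. By \eqref{claim} and Lemma \ref{diag}(i), the first sum in \eqref{traceineq} is at most $\sum_j\nu_j'\le\sigma_+(\Lambda)+m^2\ep$. Letting $\ep\to0$ gives the first inequality. The second is the first one applied to $f(-t)\in E_{-\Lambda}$.
\end{proof}

\subsection{Estimates for products with variable steps}

For a finite set $\Lambda\subset\C_+$, define
\[
P_\Lambda(z):=\prod_{\lambda\in\Lambda}\frac{1-\lambda z}{1+\overline\lambda z},
\qquad
\Delta_\Lambda(z):=\frac{e^{-z}-P_\Lambda(z)}{z}.
\]
Thus $P_\Lambda$ is a Blaschke product in $\C_+$ with zeros $1/\lambda$. For positive exponents it is the Crank--Nicolson approximation of $e^{-2\sigma(\Lambda)z}$ with steps $2\lambda$. We call a sequence $(\Lambda_k)_{k\ge1}$ of finite subsets of $\C_+$ \emph{fine} if
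\[
2\sigma(\Lambda_k)=1\ \text{ for all } k,\qquad\text{and}\qquad \lim_{k\to\infty}\sum_{\lambda\in\Lambda_k}|\lambda|^2=0 .
\]
Since $M(c\Lambda)=cM(\Lambda)$ for $c>0$, the assertion \eqref{asymp} says that $M(\Lambda_k)\to2$ for every fine sequence.

We call a holomorphic function $\Psi$ on $\C_+$ a \emph{regulariser} if $\Psi$ and $\Psi'$ extend continuously to $\overline{\C}_+$, and $(1+|z|^2)(|\Psi(z)|+|\Psi'(z)|)$ is bounded there.

\begin{prop}\label{hnorm}
Let $(\Lambda_k)$ be a fine sequence.
\begin{enumerate}[\rm(i)]
\item $P_{\Lambda_k}(z)\to e^{-z}$ uniformly on compact subsets of $\C$.
\item If $\Psi$ is a regulariser, then the functions $\Psi\Delta_{\Lambda_k}$ belong to $\HH$ and vanish at $0$, and $\|\Psi\Delta_{\Lambda_k}\|_{\HH,0}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $P_k$ and $\Delta_k$ for $P_{\Lambda_k}$ and $\Delta_{\Lambda_k}$. We have $P_k(0)=1$ and
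\[
\frac{P_k'(z)}{P_k(z)}=-\sum_{\lambda\in\Lambda_k}\frac{2\Re\lambda}{(1-\lambda z)(1+\overline\lambda z)} .
\]
The numbers $2\Re\lambda$ are positive with sum $1$, and $\max_{\lambda\in\Lambda_k}|\lambda|\to0$. So $P_k'/P_k\to-1$ uniformly on every disc, which gives (i). It follows that $\Delta_k$ and $\Delta_k'$ tend to $0$ uniformly on every disc. Moreover, $\Delta_k(0)=0$ because $P_k'(0)=-1$. For fixed $k$, the functions $\Delta_k$ and $\Delta_k'$ are bounded on $\overline{\C}_+$, so $\Psi\Delta_k\in\HH$ and
\begin{equation}\label{split}
\|\Psi\Delta_k\|_{\HH,0}\le C_\Psi\int_\R\frac{|\Delta_k(iy)|+|\Delta_k'(iy)|}{1+y^2}\,dy .
\end{equation}

Each factor of $P_k$ has modulus $1$ on $i\R$. Hence
\[
|P_k'(iy)|\le\sum_{\lambda\in\Lambda_k}\frac{2\Re\lambda}{|1+i\overline\lambda y|^2}
=\sum_{\lambda\in\Lambda_k}\frac{2\Re(1/\lambda)}{|1/\lambda-iy|^2}.
\]
Poisson's formula for the harmonic function $\Re\,(1+z)^{-1}$ now shows that
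\[
\int_\R\frac{|P_k'(iy)|}{1+y^2}\,dy\le2\pi\sum_{\lambda\in\Lambda_k}\Re\frac{\lambda}{1+\lambda}
\le2\pi\sum_{\lambda\in\Lambda_k}\big(\Re\lambda+|\lambda|^2\big)\le C,
\]
with $C$ independent of $k$. If $|y|\ge Y\ge1$, then
\[
|\Delta_k(iy)|+|\Delta_k'(iy)|\le\frac{5+|P_k'(iy)|}{Y}.
\]
So the part of the integral in \eqref{split} over $|y|\ge Y$ is at most $(5\pi+C)/Y$. The part over $[-Y,Y]$ tends to $0$ as $k\to\infty$. Since $Y$ is arbitrary, (ii) follows.
\end{proof}

The regulariser that we need is supplied by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{model}
For every $\ep>0$ there is a measure $\mu$ on $\R_+$ such that $\|\mu\|\le2+\ep$ and $e^z\Phi_\mu(z)$ is a regulariser.
\end{lemma}

\section{Derivative bounds for real exponents}

We now prove \eqref{new} in a pointwise form which also allows repeated exponents.

\begin{thm}\label{main}
Let $\Lambda=(\lambda_1,\dots,\lambda_n)$ be a list of $n\ge1$ real numbers, and let $f:\R\to\C$ be a solution of
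\begin{equation}\label{ode}
D(D+\lambda_1)\cdots(D+\lambda_n)f=0 .
\end{equation}
Let $a<b$, $\tau\in[0,1]$ and $t_*=a+\tau(b-a)$. Then
\begin{equation}\label{point}
|f'(t_*)|\le\Big(\frac{2n^2}{b-a}+4(1-\tau)\sigma_+(\Lambda)+4\tau\sigma_-(\Lambda)\Big)\|f\|_{[a,b]} .
\end{equation}
\end{thm}

\begin{proof}
The solution of \eqref{ode} with given initial data depends continuously on $\lambda_1,\dots,\lambda_n$ in the norm of $C^1[a,b]$. So we may assume that the $\lambda_j$ are distinct and non-zero. The solutions then form the space $E_{\Lambda\cup\{0\}}$. After multiplying $f$ by a unimodular constant and taking the real part, it suffices to consider the space $E$ of real solutions. Let $f$ maximise $f'(t_*)$ over $\{f\in E:\|f\|_{[a,b]}\le1\}$. The maximum is positive, so $f$ is not constant.

We first show that $f$ oscillates. By the Hahn--Banach theorem there is a real measure $\mu$ on $[a,b]$ such that $g'(t_*)=\int g\,d\mu$ for all $g\in E$, and $\|\mu\|=f'(t_*)=\int f\,d\mu$. Thus $\mu$ is carried by the finite subset of $[a,b]$ where $|f|=1$. More precisely, $\mu=\sum_k c_k\delta_{s_k}$, where $s_1<s_2<\cdots$, $c_k\ne0$ and $f(s_k)=\operatorname{sign}c_k$. The function
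\[
F(\lambda):=\lambda+\sum_k c_ke^{-\lambda(s_k-t_*)}
\]
vanishes at the $n+1$ points $0,\lambda_1,\dots,\lambda_n$. In particular $s_k\ne t_*$ for some $k$. Hence
\[
F''(\lambda)=\sum_k c_k(s_k-t_*)^2e^{-\lambda(s_k-t_*)}
\]
is not identically zero, and it has at least $n-1$ real zeros. By Lemma \ref{descartes}, the sequence $(c_k)$ changes sign at least $n-1$ times. Consequently, for every $y\in(-1,1)$, the function $f-y\in E$ has at least $n-1$ distinct real zeros. It has at most $n$ real zeros, and they are all simple unless $y$ is one of the finitely many critical values of $f$.

Let $L=b-a$, and define
\[
\varphi(t):=
\begin{cases}
-(t-a)/L, & a\le t<t_*,\\
(b-t)/L, & t_*\le t\le b,\\
0, & t\notin[a,b].
\end{cases}
\]
Then $-\tau\le\varphi\le1-\tau$, and $\varphi(t)+t/L$ is non-decreasing on $\R$. Since $|f'|$ is Lipschitz on $[a,b]$, integration by parts on $[a,t_*]$ and on $[t_*,b]$ gives
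\begin{equation}\label{parts}
|f'(t_*)|=\frac1L\int_a^b|f'(t)|\,dt-\int_a^b\varphi(t)\,\frac{d}{dt}|f'(t)|\,dt .
\end{equation}
Split $[a,b]$ at the zeros of $f'$. On each of the resulting intervals $f$ is monotone, and $\frac{d}{dt}|f'|=(f''/f')|f'|$. The substitution $y=f(t)$ on each interval turns \eqref{parts} into
\begin{equation}\label{levels}
|f'(t_*)|=\int_{-1}^1\ \sum_{x\in[a,b],\,f(x)=y}\Big(\frac1L-\varphi(x)\frac{f''(x)}{f'(x)}\Big)\,dy .
\end{equation}

Fix $y\in(-1,1)$ which is not a critical value of $f$. Let $x_1<\dots<x_m$ be all the real zeros of $f-y$, so that $m\in\{n-1,n\}$, and write $f(t)-y=v(t)\prod_j(t-x_j)$. Then
\[
\frac{f''(x_i)}{2f'(x_i)}=\sum_{j\ne i}\frac1{x_i-x_j}+\frac{v'(x_i)}{v(x_i)} .
\]
Put $S=(1-\tau)\sigma_+(\Lambda)+\tau\sigma_-(\Lambda)$. The two properties of $\varphi$ noted above and Proposition \ref{trace} yield
\begin{align*}
-\sum_{i=1}^m\varphi(x_i)\frac{f''(x_i)}{f'(x_i)}
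&=-2\sum_{i<j}\frac{\varphi(x_i)-\varphi(x_j)}{x_i-x_j}-2\sum_{i=1}^m\varphi(x_i)\frac{v'(x_i)}{v(x_i)}\\
&\le\frac{n(n-1)}{L}+2S .
\end{align*}
As $\varphi$ vanishes outside $[a,b]$, the integrand in \eqref{levels} is therefore at most
\[
\frac nL+\frac{n(n-1)}L+2S=\frac{n^2}{L}+2S
\]
for almost every $y$. Hence $|f'(t_*)|\le2n^2/L+4S$, which is \eqref{point}.
\end{proof}

The first part of the following corollary, together with Example \ref{cheb}, is the conjecture of Borwein and Erd\'elyi.

\begin{cor}\label{conj}
Let $Q(x)=a_0+\sum_{j=1}^n a_jx^{\lambda_j}$, where $a_j\in\C$ and $\lambda_j\in\R$.
\begin{enumerate}[\rm(i)]
\item If all $\lambda_j$ are positive, then
\[
\|xQ'(x)\|_{(0,1]}\le4\Big(\sum_{j=1}^n\lambda_j\Big)\|Q\|_{(0,1]} .
\]
\item If $0<\alpha<\beta$, then
\[
\|xQ'(x)\|_{[\alpha,\beta]}\le\Big(\frac{2n^2}{\log(\beta/\alpha)}+4\sum_{j=1}^n|\lambda_j|\Big)\|Q\|_{[\alpha,\beta]} .
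\]
\end{enumerate}
\end{cor}

\begin{proof}
The function $f(t)=Q(e^{-t})$ satisfies \eqref{ode}, and (ii) is immediate from \eqref{point}. For (i), apply \eqref{point} with $\tau=0$ and any $a\ge0$, and let $b\to\infty$.
\end{proof}

\section{Derivative bounds for complex exponents}

The rule of signs is not available for complex exponents. Instead we take the interpolating function of Lemma \ref{model}, which corresponds to the limit $e^{-z}$ of the products $P_{\Lambda_k}$, and correct it by a function of small $\HH$-norm.

\begin{thm}\label{upper}
If $(\Lambda_k)$ is a fine sequence, then $\limsup_{k\to\infty}M(\Lambda_k)\le2$.
\end{thm}

\begin{proof}
Let $\ep>0$, let $\mu$ be given by Lemma \ref{model}, and let $\Psi(z)=e^z\Phi_\mu(z)$. Define
\[
h_k(z):=\LL\mu(z)+(\Psi\Delta_{\Lambda_k})(1/z),\qquad z\in\C_+ .
\]
By Proposition \ref{hnorm}(ii) and \eqref{invert}, $h_k\in\LM$ and $\limsup_k\|h_k\|_{\LM}\le2+\ep$. Moreover,
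\[
1-zh_k(1/z)=e^{-z}\Psi(z)-\Psi(z)\big(e^{-z}-P_{\Lambda_k}(z)\big)=\Psi(z)P_{\Lambda_k}(z).
\]
Setting $z=1/\lambda$ shows that $h_k(\lambda)=\lambda$ for all $\lambda\in\Lambda_k$. By Lemma \ref{dual}, $\limsup_kM(\Lambda_k)\le2+\ep$.
\end{proof}

\section{Bounds for semigroup generators}

Theorem \ref{main} passes to orbits of operator semigroups with no loss in the constants.

\begin{thm}\label{operator}
Let $-A$ generate a $C_0$-semigroup on a Banach space $X$. Let $\Lambda=(\lambda_1,\dots,\lambda_n)$ be a list of real numbers, and let $x\in\operatorname{dom}(A^n)$ satisfy $(A-\lambda_1)\cdots(A-\lambda_n)x=0$. Then
\begin{equation}\label{orbit}
\|Ax\|\le\Big(\frac{2n^2}{T}+4\sigma_+(\Lambda)\Big)\max_{0\le t\le T}\|e^{-tA}x\|,\qquad T>0.
\end{equation}
In particular, if $X$ is finite-dimensional, $A$ has real spectrum, and $K:=\sup_{t\ge0}\|e^{-tA}\|<\infty$, then
\begin{equation}\label{matrix}
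\|A\|\le4K\operatorname{tr}A .
\end{equation}
\end{thm}

\begin{proof}
For $x^*\in X^*$, the function $f(t)=\langle e^{-tA}x,x^*\rangle$ is annihilated by $(D+\lambda_1)\cdots(D+\lambda_n)$ on $\R_+$. So it extends to a solution of \eqref{ode}, and $f'(0)=-\langle Ax,x^*\rangle$. Now \eqref{orbit} follows from \eqref{point} on $[0,T]$ with $\tau=0$.

In the finite-dimensional case, let $\Lambda$ list the eigenvalues of $A$ with their algebraic multiplicities. They are non-negative because $K<\infty$. By the Cayley--Hamilton theorem \eqref{orbit} holds for all $x$, and we let $T\to\infty$.
\end{proof}

The next inequality was proved in \cite{BE_Lp} with $12$ in place of $4$. We do not claim that $4$ is optimal for fixed $p<\infty$.

\begin{cor}\label{Lp}
Let $1\le p<\infty$, and let $Q(x)=\sum_{j=1}^na_jx^{\lambda_j}$ with $\lambda_j>-1/p$ for all $j$. Then
\[
\|xQ'(x)\|_{L^p(0,1)}\le\Big(\frac1p+4\sum_{j=1}^n\Big(\lambda_j+\frac1p\Big)\Big)\|Q\|_{L^p(0,1)} .
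\]
\end{cor}

\begin{proof}
The map taking $Q$ to $f(t)=e^{-t/p}Q(e^{-t})$ is an isometry from $L^p(0,1)$ to $L^p(\R_+)$, and it takes $xQ'(x)$ to $-f'-f/p$. The function $f$ is an exponential sum with the positive exponents $\lambda_j+1/p$. Apply \eqref{orbit} to $f$ and the contraction semigroup of left shifts on $L^p(\R_+)$, for which $A=-D$, and let $T\to\infty$.
\end{proof}

\section{Optimality}

The optimality of the constants is shown by classical examples.

\begin{exa}\label{cheb}
Let $T_n$ be the Chebyshev polynomial of degree $n$. The function $f(t)=T_n(2e^{-t}-1)$ belongs to $E_\Lambda$ for $\Lambda=\{0,1,\dots,n\}$, and
\[
\|f\|_{\R_+}=1,\qquad |f'(0)|=2n^2=\frac{4n}{n+1}\,\sigma(\Lambda).
\]
So the constant $4$ in Corollary \ref{conj}(i) cannot be lowered. Taking $a=0$ and $b\to\infty$, we see that the same is true in \eqref{new}, whatever the coefficient of $n^2/(b-a)$.

Next, $T_n(2t-1)$ is the limit in $C^1[0,1]$, as $\ep\to0+$, of the functions $T_n(2(1-e^{-\ep t})/\ep-1)$, which have the exponents $0,\ep,\dots,n\ep$. So the constant $2$ in \eqref{new} cannot be lowered, whatever the coefficient of $\sum|\lambda|$.
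\end{exa}

The following theorem shows that the arithmetic structure of the exponents in Example \ref{cheb} plays no role. Together with Theorem \ref{upper}, it proves \eqref{asymp}. The argument applies the Post--Widder inversion operators to \eqref{gauss}.

\begin{thm}\label{lower}
If $(\Lambda_k)$ is a fine sequence, then $\liminf_{k\to\infty}M(\Lambda_k)\ge2$.
\end{thm}

\begin{proof}
Let $M_k=M(\Lambda_k)$. By Theorem \ref{upper}, we may assume that $M_k\le3$. By Lemma \ref{dual}, there are measures $\mu_k$ such that $\|\mu_k\|=M_k$ and $\Phi_{\mu_k}(1/\lambda)=0$ for all $\lambda\in\Lambda_k$. The function $\Phi_{\mu_k}(z)/(1+z)$ is bounded by $4$ on $\C_+$, and division by the finite Blaschke product $P_{\Lambda_k}$ preserves this bound. Thus $G_k(z):=z^{-3/2}\Phi_{\mu_k}(z)$ satisfies
\[
|G_k(z)|\le8|P_{\Lambda_k}(z)|,\qquad z\in\C_+,\ |z|\ge1 .
\]

Fix $N\in\N$, and let $c=N^{2/3}$ and $z_0=N+c$. On the circle $|z-z_0|=N$ we have $\Re z\ge c\ge1$. Cauchy's estimate and Proposition \ref{hnorm}(i) give
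\begin{equation}\label{cauchy}
\limsup_{k\to\infty}|G_k^{(N)}(z_0)|\le 8\,N!\,N^{-N}e^{-c}.
\end{equation}
On the other hand, differentiating \eqref{gauss} and using $|\gamma_{\mu_k}|\le M_k$, we obtain
\begin{align}\label{widder}
|G_k^{(N)}(z_0)|&\ge\int_0^\infty s^Ne^{-sz_0}(2s-M_k)\frac{ds}{\sqrt{\pi s}}\\
&=\frac{\Gamma(N+\frac12)}{\sqrt\pi\,z_0^{N+1/2}}\Big(\frac{2N+1}{z_0}-M_k\Big).\notag
\end{align}
Now $\sqrt\pi\,N!/\Gamma(N+\frac12)=4^N/\binom{2N}{N}\le2\sqrt N$ and $z_0\le2N$. Also $(1+c/N)^Ne^{-c}\le e^{-c^2/(4N)}$, because $\log(1+x)\le x-x^2/4$ on $[0,1]$. Hence \eqref{cauchy} and \eqref{widder} imply that
\[
\liminf_{k\to\infty}M_k\ge\frac{2N+1}{N+N^{2/3}}-23N\exp\big(-N^{1/3}/4\big).
\]
The right-hand side tends to $2$ as $N\to\infty$.
\end{proof}

As in \cite[Section 7]{BGT}, a shift semigroup converts these lower bounds into lower bounds for operators.

\begin{exa}
Let $\Lambda\subset(0,\infty)$ be finite and non-empty, let $X=E_\Lambda$ with the norm $\|\cdot\|_{\R_+}$, and let $A=-D$. The operators $e^{-tA}$ are left shifts, so $K=1$ in Theorem \ref{operator}. The spectrum of $A$ is $\Lambda$, $\operatorname{tr}A=\sigma(\Lambda)$, and $\|A\|=M(\Lambda)$. By \eqref{asymp}, $\|A\|/\operatorname{tr}A\to4$ as $\max\Lambda/\sigma(\Lambda)\to0$. Thus the constant in \eqref{matrix} is optimal.
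\end{exa}

\section{Appendix: Proof of Lemma \ref{model}}

We use a smoothed form of the classical Fourier series argument for Bernstein's inequality for functions of exponential type (cf.\ \cite[Chapter 11]{Boas}). Let $\ep>0$. We first construct an even function $\theta\in C_c^\infty(\R)$ and a measure $\omega$ on $\R$ such that
\begin{equation}\label{theta}
\theta(\xi)=\int_\R\cos(\xi x)\,d\omega(x),\qquad \|\omega\|\le2+\ep,\qquad \theta(\xi)=\frac{\xi^2}2\ \text{ for } |\xi|\le2 .
\end{equation}

Let $b\in(2,3)$. The $2b$-periodic function $\theta_0$ which equals $\xi^2/2$ on $[-b,b]$ has the Fourier series
\[
\theta_0(\xi)=\frac{b^2}6+\frac{2b^2}{\pi^2}\sum_{j=1}^\infty\frac{(-1)^j}{j^2}\cos\frac{j\pi\xi}{b},
\]
and the moduli of its coefficients have sum $b^2/2$. Let $\rho$ be a smooth even probability density supported in $[2-b,b-2]$. Convolution with $\rho$ does not increase the moduli of the coefficients. On $[-2,2]$ we have $\theta_0*\rho=\xi^2/2+\kappa$, where $0\le\kappa\le(b-2)^2/2$. So $\theta_1:=\theta_0*\rho-\kappa$ is smooth, and it is the Fourier transform of a measure of norm at most $(b^2+(b-2)^2)/2$.

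For $R>0$, let
\[
\chi:=(2R)^{-1}\,\mathbf 1_{[-R,R]}*\mathbf 1_{[-R-3,R+3]}*\rho .
\]
This function is even, smooth, compactly supported, and equal to $1$ on $[-2,2]$. By Plancherel's theorem and the Cauchy--Schwarz inequality, it is the Fourier transform of a function of $L^1$-norm at most $(1+3/R)^{1/2}$. Hence $\theta:=\chi\theta_1$ satisfies \eqref{theta} if $b$ is close to $2$ and $R$ is large.

Let $\mu$ be the image of $\omega$ under $x\mapsto x^2$. Then $\|\mu\|\le2+\ep$ and $\gamma_\mu(s)=\theta(2\sqrt s)$. It remains to check that $\Psi(z)=e^z\Phi_\mu(z)$ is a regulariser.

Since $\gamma_\mu$ has compact support, \eqref{gauss} shows that $\Phi_\mu(z)=1-z^{3/2}U(z)$, where $U$ is entire. Thus $\Psi$ and $\Psi'$ extend continuously to $\overline{\C}_+$. The function
\[
q(s):=\frac{2s-\gamma_\mu(s)}{\sqrt{\pi s}}
\]
is smooth on $(0,\infty)$, vanishes on $(0,1]$, and equals $2\sqrt{s/\pi}$ for large $s$. By \eqref{gauss} and four integrations by parts,
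\[
\Psi(z)=z^{3/2}\int_0^\infty e^{-sz}q(1+s)\,ds=z^{-5/2}\int_0^\infty e^{-sz}q^{(4)}(1+s)\,ds,\qquad z\in\C_+ .
\]
Since $q^{(4)}(s)=O(s^{-7/2})$ as $s\to\infty$, the last integral and its derivative in $z$ are bounded on $\C_+$. Therefore $|\Psi(z)|+|\Psi'(z)|=O(|z|^{-5/2})$ as $z\to\infty$ in $\C_+$, and $\Psi$ is a regulariser. \qed

\end{document}
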